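# A short proof that Heyting arithmetic is bi-interpretable with finitary CZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon proved that Ackermann's interpretation of $\mathsf{CZF^{fin}}$ in Heyting arithmetic has a two-sided inverse. We give a short, self-contained proof. The inverse comes from decoding numbers into sets by ordinary recursion on $\omega$, which makes one composite the identity by construction. The other composite is never computed: it is the identity because two arithmetics on the same domain with the same binary digits must coincide.

## 1. The theorem

All theories use intuitionistic logic with equality, and all schemes allow parameters. $\mathsf{HA}$ is Heyting arithmetic in the language $0,S,+,\cdot$. Its axioms are $Sx\ne0$, injectivity of $S$, the recursion equations for $+$ and $\cdot$, and induction.

In set theory, write $x^+=x\cup\{x\}$. An *ordinal* is a transitive set of transitive sets. As in [2, 5], $n\in\omega$ means that $n$ is an ordinal and every member of $n^+$ is either $\varnothing$ or $\gamma^+$ for an ordinal $\gamma$. Directly from this definition, the class $\omega$ contains $\varnothing$ and is closed under $n\mapsto n^+$. The axiom $V=\mathrm{Fin}$ says that every set is a bijective image of some $n\in\omega$.

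Say that $c$ *collects $\varphi$ over $a$* if $\forall x\in a\,\exists y\in c\,\varphi$ and $\forall y\in c\,\exists x\in a\,\varphi$. The theory $\mathsf{CZF^{fin}}$ consists of Extensionality, Pairing, Union, $\Delta_0$-Separation, Set Induction, $V=\mathrm{Fin}$, and two further schemes.

- *Strong Collection.* If $\forall x\in a\,\exists y\,\varphi$, then some set collects $\varphi$ over $a$.
- *Subset Collection.* For all $a,b$ there is a set $C$ such that, for all $u$, if $\forall x\in a\,\exists y\in b\,\varphi(x,y,u)$, then some member of $C$ collects $\varphi$ over $a$.

We will only reason inside the following subtheory, where Adjunction says that $x\cup\{y\}$ exists:
$$\mathsf B=\text{Extensionality}+\text{Empty Set}+\text{Adjunction}+\text{Set Induction}+(V=\mathrm{Fin}).$$

Ackermann's translation $\mathfrak a$ replaces $\in$ by the digit relation
$$i\mathrel E a\quad:\Longleftrightarrow\quad \lfloor a/2^i\rfloor\text{ is odd}.$$
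A translation $\mathfrak b$ in the other direction replaces $0,S,+,\cdot$ by definable operations on the universe of sets. Both translations leave equality, connectives and quantifiers unchanged.

**Theorem.** *There is such a translation $\mathfrak b$, with operations provably well defined in $\mathsf B$, for which:*

1. *$\mathsf{HA}\vdash\sigma^{\mathfrak a}$ for every axiom $\sigma$ of $\mathsf{CZF^{fin}}$;*
2. *$\mathsf B\vdash\varphi^{\mathfrak b}$ for every axiom $\varphi$ of $\mathsf{HA}$;*
3. *$\mathsf B\vdash\sigma\leftrightarrow(\sigma^{\mathfrak a})^{\mathfrak b}$ for every set-theoretic formula $\sigma$;*
4. *$\mathsf{HA}\vdash\varphi\leftrightarrow(\varphi^{\mathfrak b})^{\mathfrak a}$ for every arithmetical formula $\varphi$.*

The formulas in (3) and (4) may have free variables. Since $\mathsf{CZF^{fin}}$ proves $\mathsf B$, this gives the main theorem of [5]: $\mathsf{HA}$ and $\mathsf{CZF^{fin}}$ are bi-interpretable, in the strict sense also called definitional equivalence. The separate results of [5] on restricted induction and on the set $\mathrm{HF}$ are not treated here.

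### Previous proofs

The translation $\mathfrak a$ is due to Ackermann [1]. Kaye and Wong [6] inverted it in classical logic, using the *encoding* $\mathfrak p(x)=\sum_{y\in x}2^{\mathfrak p(y)}$. McKenzie [8] has recently carried out that construction in a weaker classical theory. Pettigrew [9], also classically, instead builds an order on the universe along the cumulative hierarchy.

The constructive theorem is due to Jeon [5], who builds on Aczel [2] and follows Kaye and Wong. McCarty and Shapiro independently obtained it for an equivalent set theory $\mathsf{SST}$, in work published with Rathjen [10]. For their method I rely on the account in [5, §11], not on the journal version. In that account, they expand both languages by primitive recursive function symbols and use an auxiliary theory $\mathsf{HA_{BIT}}$.

### What is new

The contribution is the proof, which differs from Jeon's in three ways.

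**Uniqueness replaces computation.** To prove (4), Jeon computes the codes of the von Neumann numerals. He then computes the $\mathfrak a$-translations of ordinal successor, addition, multiplication and exponentiation, and finally of $\mathfrak p$. We deduce (4) from (1)–(3) without looking at the definition of $\mathfrak b$.

**Decoding replaces encoding.** Jeon's construction of $\mathfrak p$ uses transitive closures, $\in$-recursion, and sums over sets of ordinals, and (3) then requires an analysis of the digits of those sums. We use $D(a)=\{D(i):i\mathrel E a\}$. This needs only the recursion on $\omega$ that already defines $+$ and $\cdot$, and (3) is immediate once $D$ is bijective.

**Set theory is not developed first.** On the set side we need no Union, Separation, Collection or Power Set, no $\Delta_0$ excluded middle, and no comparison of arbitrary ordinals. On the arithmetic side, one comprehension lemma replaces the individual primitive recursive set operations. The equivalence of the various axiomatizations comes out as a corollary.

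The ingredients are familiar. The map $D$ is the usual enumeration of the hereditarily finite sets, that is, the Mostowski collapse of $E$. Lemma 1(c) is the lexicographic rule with which Pettigrew constructs his order. That the digit relation determines the order is known in finite model theory [3]. I have not seen it used to derive (4).

### Background used

We use that $2^x$ is definable in $\mathsf{HA}$ with its recursion equations, and that symbols for definable functions can be eliminated [7, §§49, 74]. We also use elementary facts of $\mathsf{HA}$: division with remainder, trichotomy, strong induction, and closure of decidable formulas under connectives and bounded quantifiers. Here $\theta$ is *decidable* if $\theta\lor\neg\theta$ holds for all values of its variables.

## 2. Binary digits

In this section and the next we work in $\mathsf{HA}$ and read all set notation through $E$. For example, $k\in a\setminus b$ means $k\mathrel E a\land\neg\,k\mathrel E b$.

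**Lemma 1.**

- **(a)** *$E$ is decidable, and $i\in a$ implies $i<a$.*
- **(b)** *If $\theta$ is decidable, then for every $n$ there is $a$ with $\forall i\,(i\in a\leftrightarrow i<n\land\theta(i))$.*
- **(c)** *If $a<b$, then there is $m\in b\setminus a$ such that $k<m$ for all $k\in a\setminus b$.*

*Proof.* (a) Parity is decidable. If $\lfloor a/2^i\rfloor$ is odd, then $i<2^i\le a$.

For the other parts, note that for $d\le1$,
$$0\in 2a+d\ \leftrightarrow\ d=1,\qquad\qquad i+1\in 2a+d\ \leftrightarrow\ i\in a.\tag{$*$}$$

(b) We show by induction on $n$ that for every $k$ there is $a$ with $\forall i\,(i\in a\leftrightarrow i<n\land\theta(k+i))$. For $n=0$ take $a=0$. Suppose $a$ works for $n$ and $k+1$. Put $d=1$ if $\theta(k)$, and $d=0$ otherwise. By $(*)$, $2a+d$ works for $n+1$ and $k$.

(c) Use strong induction on $b$, for all $a$ at once. Write $a=2p+d$ and $b=2q+e$ with $d,e\le1$. Then $p\le q$. If $p=q$, then $d=0$ and $e=1$. So $0\in b\setminus a$ and $a\setminus b$ is empty, and $m=0$ works. If $p<q$, then $q<b$, so some $m$ works for $p,q$. By $(*)$, $m+1$ works for $a,b$. ∎

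## 3. Sets in arithmetic: proof of (1)

*Extensionality and Set Induction.* By Lemma 1(c), $a\subseteq b$ excludes $b<a$, and so implies $a\le b$. This gives Extensionality. Set Induction follows from strong induction and Lemma 1(a).

*Pairing, Union and Separation.* By Lemma 1(a), a quantifier bounded by $\in$ is also bounded by $<$. Hence every $\Delta_0$ formula of set theory is decidable. Each of the classes
$$\varnothing,\quad \{a,b\},\quad a\cup\{b\},\quad \textstyle\bigcup a,\quad \{x\in a:\theta(x)\}\ \ (\theta\text{ in }\Delta_0),\quad \mathcal P(a)=\{x:x\subseteq a\}$$
has a $\Delta_0$ definition, and all its members are at most $a+b$. By Lemma 1(b), each is a set.

*Finiteness and Strong Collection.* Fix $a$, and use Lemma 1(b) to form $a_k=\{i\in a:i<k\}$. Since $a_a=a$, it suffices to prove each assertion for $a_k$ by induction on $k$. For $a_0=\varnothing$, the empty set is a witness. If $k\notin a$, then $a_{k+1}=a_k$. So assume $k\in a$. Then $a_{k+1}=a_k\cup\{k\}$ and $k\notin a_k$.

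- If $n\in\omega$ and $f\colon n\to a_k$ is a bijection, then so is $f\cup\{(n,k)\}\colon n^+\to a_{k+1}$, because $n\notin n$.
- Suppose $\forall x\in a\,\exists y\,\varphi(x,y)$, and let $c$ collect $\varphi$ over $a_k$. Take $y$ with $\varphi(k,y)$. Then $c\cup\{y\}$ collects $\varphi$ over $a_{k+1}$.

*Subset Collection.* Take $C=\mathcal P(b)$ and apply Strong Collection to the formula $y\in b\land\varphi$. ∎

## 4. Arithmetic in sets: proof of (2) and (3)

We now work in $\mathsf B$, and $\in$ is true membership again. Adjunction provides singletons, pairs and ordered pairs. Set Induction gives $x\notin x$.

### The natural numbers

Every $n\in\omega$ is $\varnothing$ or $m^+$ for an ordinal $m$. In the second case $m\in n$, and $m\in\omega$ because $m^+\subseteq n^+$. So Set Induction applied to $n\in\omega\to\varphi(n)$ gives ordinary induction on $\omega$ for every formula $\varphi$. In particular, every $n\in\omega$ is a subset of $\omega$.

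Clearly $n^+\ne\varnothing$. If $m,n\in\omega$ and $m^+=n^+$, then transitivity gives $m\subseteq n\subseteq m$, so $m=n$.

**Lemma 2.**

- **(a)** *Let $n\in\omega$, let $H$ be a definable function on $n$, and let $\theta$ be decidable on $n$. Then $\{H(i):i\in n\land\theta(i)\}$ is a set.*
- **(b)** *Let $G$ be a definable operation on the functions whose domain belongs to $\omega$. Then there is a definable function $F$ on $\omega$ with $F(n)=G(F{\restriction}n)$.*

*Proof.* (a) By induction on $k\in\omega$, if $k\subseteq n$ then $\{H(i):i\in k\land\theta(i)\}$ is a set. To pass to $k^+$, adjoin $H(k)$ if $\theta(k)$ holds, and do nothing otherwise.

(b) Restrictions to members of $\omega$ exist by (a). Call a function $f$ with domain $n$ an *$n$-approximation* if $f(k)=G(f{\restriction}k)$ for all $k\in n$. The only $\varnothing$-approximation is $\varnothing$. The $n^+$-approximations are exactly the sets $f\cup\{(n,G(f))\}$ with $f$ an $n$-approximation. So by induction there is a unique $n$-approximation $f_n$ for each $n$. Put $F(n)=G(f_n)$. Then $F{\restriction}n=f_n$, again by induction. ∎

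For any set $x$ and any $m,n\in\omega$, Lemma 2(b) defines
$$x+\varnothing=x,\qquad x+n^+=(x+n)^+,\qquad m\cdot\varnothing=\varnothing,\qquad m\cdot n^+=m\cdot n+m.$$
By induction, $\omega$ is closed under both operations. Thus $(\omega,\varnothing,{}^+,+,\cdot)$ satisfies the axioms of $\mathsf{HA}$, and hence each of its theorems. Its order $<$ coincides with $\in$, by induction from $i<n^+\leftrightarrow i<n\lor i=n$.

Let $E$ be the digit relation of this structure. By §§2–3, $E$ is decidable on $\omega$, it satisfies Extensionality and Adjunction, and $i\mathrel E a$ implies $i\in a$.

### Decoding

For a function $f$ with domain $a\in\omega$, the set $G(f)=\{f(i):i\mathrel E a\}$ exists by Lemma 2(a). So Lemma 2(b) gives a definable function $D$ on $\omega$ with
$$D(a)=\{D(i):i\mathrel E a\}.$$

**Lemma 3.** *$D$ is a bijection from $\omega$ onto the universe $V$, and $D(i)\in D(a)\leftrightarrow i\mathrel E a$.*

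*Proof.* For injectivity, we prove $\forall b\in\omega\,(D(a)=D(b)\to a=b)$ by Set Induction on $a\in\omega$. Suppose $D(a)=D(b)$. For each $i\mathrel E a$ there is $j\mathrel E b$ with $D(i)=D(j)$, and for each $j\mathrel E b$ there is such an $i\mathrel E a$. In both cases $i\in a$, so $i=j$ by the induction hypothesis. Hence $a$ and $b$ have the same $E$-members, and $a=b$. The stated equivalence now follows from the equation for $D(a)$.

For surjectivity, use Set Induction again. Suppose every member of $x$ is a value of $D$. By $V=\mathrm{Fin}$, take a bijection $f\colon n\to x$ with $n\in\omega$. We show by induction on $k\in\omega$ that, if $k\subseteq n$, then the image $f[k]$ is a value of $D$.

First, $f[\varnothing]=\varnothing=D(\varnothing)$. Next, let $k^+\subseteq n$ and $f[k]=D(a)$. Since $f(k)\in x$, we have $f(k)=D(i)$ for some $i$. Adjunction for $E$ gives $b\in\omega$ whose $E$-members are those of $a$ together with $i$. Then
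$$D(b)=D(a)\cup\{D(i)\}=f[k^+].$$
Taking $k=n$ shows that $x$ is a value of $D$. ∎

Define $\mathfrak b$ by carrying the arithmetic of $\omega$ over to $V$ along $D$:
$$0^{\mathfrak b}=D(\varnothing),\qquad S^{\mathfrak b}(D(m))=D(m^+),$$
$$D(m)+^{\mathfrak b}D(n)=D(m+n),\qquad D(m)\cdot^{\mathfrak b}D(n)=D(m\cdot n).$$
By Lemma 3 these operations are total and single-valued, and $D$ is an isomorphism of arithmetical structures. By induction on formulas, $\varphi(n_1,\dots,n_r)$ holds in $\omega$ if and only if $\varphi^{\mathfrak b}(D(n_1),\dots,D(n_r))$ holds.

Applied to the axioms of $\mathsf{HA}$, this proves (2). Applied to the formula $i\mathrel E a$ and combined with Lemma 3, it gives
$$(x\mathrel E y)^{\mathfrak b}\ \leftrightarrow\ x\in y.\tag{$**$}$$
This is (3) for the formula $x\in y$. The general case follows because both translations preserve equality, connectives and quantifiers. ∎

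## 5. Digits determine arithmetic: proof of (4)

Work in $\mathsf{HA}$. Translating by $\mathfrak b$ and then by $\mathfrak a$ turns $0,S,+,\cdot$ into definable operations $0',S',+',\cdot'$ on all numbers. By (1) and (2), these operations satisfy every theorem of $\mathsf{HA}$. Since they are definable, we may use them in induction formulas.

Let $<'$ and $E'$ be their order and digit relation. The $\mathfrak a$-translation of $(**)$ says that $E'$ coincides with $E$. Therefore **Lemma 1(c) holds for both $<$ and $<'$, with the same membership relation $E$.** We again use set notation for this relation.

**Claim.** *If $a<b$, then $a<'b$.*

Use strong induction on $b$, for all $a$ at once. Let $a<b$. By trichotomy for $<'$, it suffices to refute $b<'a$, so assume $b<'a$. The two versions of Lemma 1(c) give

- some $m\in b\setminus a$ that is $<$-above every member of $a\setminus b$, and
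- some $k\in a\setminus b$ that is $<'$-above every member of $b\setminus a$.

Hence $k<m$ and $m<'k$. But $m<b$ by Lemma 1(a), so the induction hypothesis gives $k<'m$. This contradiction proves the claim.

Conversely, if $a<'b$, then $a\neq b$ and the claim excludes $b<a$, so $a<b$. Thus the two orders coincide.

In both arithmetics, zero is the least element and the successor of $a$ is the least element above $a$. So $0'=0$ and $S'a=Sa$. The recursion equations and induction on $b$ now give $a+'b=a+b$, and then $a\cdot'b=a\cdot b$. The composite translation therefore fixes every symbol of arithmetic, which proves (4). ∎

This completes the proof of the theorem. Definitional equivalence is obtained directly, with no need for a general result upgrading a bi-interpretation, such as the classical one of Friedman and Visser [4].

## 6. The other axiomatizations

Jeon also states his theorem for the theory $\mathbb T$, whose axioms are Extensionality, Pairing, Union, Binary Intersection, Set Induction and $V=\mathrm{Fin}$. The theory $\mathsf{SST}$ consists of Extensionality, Empty Set, Adjunction and the scheme
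$$\varphi(\varnothing)\land\forall x\,\forall y\,\bigl(y\notin x\land\varphi(x)\land\varphi(y)\to\varphi(x\cup\{y\})\bigr)\ \to\ \forall x\,\varphi(x).$$

**Corollary.** *The theories $\mathsf B$, $\mathbb T$, $\mathsf{SST}$ and $\mathsf{CZF^{fin}}$ have the same theorems, namely those $\sigma$ with $\mathsf{HA}\vdash\sigma^{\mathfrak a}$. So each is definitionally equivalent to $\mathsf{HA}$.*

*Proof.* If $\mathsf{HA}\vdash\sigma^{\mathfrak a}$, then $\mathsf B\vdash\sigma$ by (2) and (3). It therefore suffices to check that each theory proves $\mathsf B$ and is interpreted in $\mathsf{HA}$ by $\mathfrak a$. For $\mathsf B$ and $\mathsf{CZF^{fin}}$ this is already done. The theory $\mathbb T$ lies between them, since it proves that $x\cap\{x\}$ is empty.

In $\mathsf{SST}$, applying the scheme to $\forall z\in x\,\psi(z)$ gives Set Induction for $\psi$. Applying it to "$x$ is finite" gives $V=\mathrm{Fin}$, by extending a bijection as in §3.

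Finally, the translated scheme holds in $\mathsf{HA}$ by strong induction. Indeed, any $a>0$ has a member $y$ by Lemma 1(c). With $x=a\setminus\{y\}$ we have $a=x\cup\{y\}$, $y\notin x$, and $x,y<a$. ∎
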